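\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{eg}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\dg}{\check{\mathfrak{g}}}
\newcommand{\dm}{\check{\mathfrak{m}}}
\newcommand{\wt}[1]{\overline{#1}}
\newcommand{\dBV}[1]{d_{BV,#1}^{(n)}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
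\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\lest}{\leqslant}
\newcommand{\gest}{\geqslant}
\DeclareMathOperator{\AV}{AV}
\DeclareMathOperator{\Spr}{Spr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sat}{Sat}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Covering Barbasch--Vogan duality and Macdonald representations]
{Covering Barbasch--Vogan duality and Macdonald representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao, Liu, Lo and Shahidi proved that the covering Barbasch--Vogan duality
reverses the closure order and carries saturation to induction. Their proof uses
partition combinatorics for classical groups and computer-generated lists for
exceptional groups. We prove both properties by one short argument, valid for
all Brylinski--Deligne covers. It rests on a norm estimate for Macdonald
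representations, realized as measures on the space of weights. We also derive
the partition formulas for classical groups directly, by a computation with
partial sums.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\mathbf G$ be a split connected reductive group over a $p$-adic field $F$,
and let $\wt G$ be an $n$-fold Brylinski--Deligne cover of $G=\mathbf G(F)$, with
complex dual group $\wt G^\vee$ as in \cite{Wei18}. Write $\cN(\cdot)$ for the
set of geometric nilpotent orbits, ordered by closure. Half of the Dynkin element
of $\cO\in\cN(\wt G^\vee)$ is an infinitesimal character $\lambda_\cO$ for the
complex Lie algebra of $\mathbf G$. Taking the associated variety of the maximal
ideal with this infinitesimal character, Gao--Liu--Lo--Shahidi \cite{GLLS25}
obtain the covering Barbasch--Vogan duality
\[
\dBV{G}:\cN(\wt G^\vee)\longrightarrow\cN(\mathbf G).
\]
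It includes the duality of Barbasch--Vogan \cite{BV85} and the metaplectic
duality of Barbasch--Ma--Sun--Zhu \cite{BMSZ23}. It was introduced in order to
bound wavefront sets of genuine representations, a problem pursued in
\cite{GW26, GWZ26}. It also appears in the work of Shan--Yan--Zhao \cite{SYZ26}
on affine vertex algebras.

The basic result on this map is \cite[Theorem 1.1]{GLLS25}, which describes it
explicitly and shows that it is order-reversing and compatible with induction.
For classical groups, the proof there starts from the algorithm of Bai--Ma--Wang
\cite{BMW25} (since reproved in \cite{BJL26}). It then requires six identities
for collapses, established by a simultaneous induction, and further arguments in
each type. For exceptional groups, the map is evaluated by the program of
\cite{BGWX25} and the two properties are checked on the output. We know of no
other proof. The aim of this paper is to prove the two properties without
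computing the map, and then to compute it by a shorter route.

\subsection{Main results}
Let $W$ be the Weyl group and $\varepsilon$ the sign character. For a weight
$\lambda$, let $W_\lambda\subseteq W_{[\lambda]}$ be its stabilizer and its
integral Weyl group. We write $j$ for truncated induction, and $\Spr$ for the
Springer representation attached to an orbit with the trivial local system.

\begin{thm}\label{T:main}
Let $\wt G$ be any $n$-fold Brylinski--Deligne cover of $G$.
\begin{enumerate}
\item[(i)] If $\cO'\lest\cO$ in $\cN(\wt G^\vee)$, then
$\dBV{G}(\cO')\gest\dBV{G}(\cO)$.
\item[(ii)] For every covering Levi subgroup $\wt M$ and every
$\cO\in\cN(\wt M^\vee)$,
\[
\dBV{G}\big(\Sat_{\wt M^\vee}^{\wt G^\vee}\cO\big)
=\Ind_{\mathbf M}^{\mathbf G}\dBV{M}(\cO).
\]
\item[(iii)] For $\cO\in\cN(\wt G^\vee)$ and $\lambda=\lambda_\cO$, the orbit
$\dBV{G}(\cO)$ is given by
\begin{equation}\label{E:formula}
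\Spr\big(\dBV{G}(\cO)\big)
=j_{W_{[\lambda]}}^{W}\big(\varepsilon\otimes
j_{W_\lambda}^{W_{[\lambda]}}\varepsilon\big).
\end{equation}
For classical groups it is given by the partition formulas of
\cite[\S3.1]{GLLS25}, including the rule for very even orbits; these are
restated in Theorem \ref{T:classical}.
\end{enumerate}
\end{thm}

Here is the idea. We realize
$\varepsilon\otimes j_{W_\lambda}^{W_{[\lambda]}}\varepsilon$ as a space
$\cF(\lambda)$ of measures on the orbit $W_{[\lambda]}\lambda$. If $\lambda$
comes from a distinguished orbit of a Levi subgroup $M$, a norm estimate (Lemma
\ref{L:norm}) shows that the corresponding space $\cF_M(\lambda)$ is contained
in $\cF(\lambda)$. This gives (ii). If $\cO'\lest\cO$, we join $\lambda_{\cO'}$
to $\lambda_\cO$ by a broken line and apply the same estimate on each segment.
It follows that $\cF(\lambda_\cO)$ lies in the $W$-stable convolution ideal
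generated by $\cF(\lambda_{\cO'})$. This gives (i).

No result of \cite{GLLS25, BMW25, BGWX25} is used. The inputs are the classical
theorems stated in \S\ref{SS:quoted}. Beyond them, the proof of (i) and (ii)
consults the classification once, for the dimensions of the distinguished orbits
of $E_7$ and $E_8$.

For exceptional groups, our explicit description is \eqref{E:formula}. The
appendix of \cite{GLLS25} lists machine-computed values of the same map. Each
value is obtained from \eqref{E:formula} by a finite calculation
(\S\ref{S:exc}), but we have not repeated that tabulation, and none of our proofs
depends on it.

\subsection{Acknowledgement of earlier ideas}
The norm estimate is a form of the weak unipotence argument of Barbasch--Vogan
\cite[Lemma 5.7, Proposition 5.10]{BV85}. The closest recent work is that of
Ma--Yu \cite{MY25}, who extend that argument to the $q$-unipotent infinitesimal
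characters studied by McGovern \cite{McG94}. The use of such an estimate along
central directions of a Levi subgroup goes back to Vogan \cite{Vog84}. The
decomposition $x=h/2+\nu$ in \S\ref{SS:chain} is the usual one for Langlands
parameters \cite{KL87}. Filtering measures by the norm was suggested by Vogan's
approach to the Lusztig--Vogan bijection \cite{Vog00} and by the canonical cells
of Lusztig--Xi \cite{LX88}. The $K$-theoretic argument in Lemma \ref{L:support}
follows \cite{Jos84, BBM89}. Apart from three families in types $E_7$ and $E_8$,
which we rule out, \eqref{E:formula} is the general recipe of Barbasch--Vogan.
Interleaved bipartitions and their additivity are taken from
\cite{AHS11, Lus09}.

\section{Covering Barbasch--Vogan duality}

\subsection{\texorpdfstring{Definition of $\dBV{G}$}{Definition}}
Let $(X,\Phi;Y,\Phi^\vee)$ be the root datum of $\mathbf G$, and let $G_\C$ be the
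complex group with this root datum and $\fg$ its Lie algebra. We identify
$\cN(\mathbf G)$ with the set of nilpotent orbits of $\fg$. Put $V=X\otimes\R$
and $R=\Z\Phi$, and fix a $W$-invariant inner product on $V$.

Let $Q$ be the quadratic form on $Y$ attached to $\wt G$, and put
$n_\alpha=n/\gcd(n,Q(\alpha^\vee))$. The Lie algebra $\dg$ of $\wt G^\vee$ has
Cartan subalgebra $V_\C$, roots $n_\alpha\alpha^\vee$ for $\alpha\in\Phi$, and
Weyl group $W$. In particular, \emph{the roots of $\dg$ take integer values on
$R$}.

For $x\in V$, the groups $W_x$ and $W_{[x]}$ are the Weyl groups of
\[
\Phi_x=\{\alpha\in\Phi:\alpha^\vee(x)=0\},\qquad
\Phi_{[x]}=\{\alpha\in\Phi:\alpha^\vee(x)\in\Z\},
\]
and $W_{[x]}=\{w\in W:wx-x\in R\}$. Choose a positive system for which $x$ is
dominant, and let $L(x)$ be the simple $\fg$-module of highest weight $x-\rho$.
Its annihilator is the maximal ideal with infinitesimal character $x$. Let
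$\AV(x)$ be the dense orbit in the associated variety of this ideal; it depends
only on $Wx$. If $h\in V$ is the neutral element of an $\mathfrak{sl}_2$-triple
for $\cO\in\cN(\wt G^\vee)$, then by definition
\[
\lambda_\cO=h/2,\qquad \dBV{G}(\cO)=\AV(\lambda_\cO).
\]

Levi subgroups $M$ contain the fixed maximal torus but need not be standard.
Objects formed in $M$ carry an index $M$, and $\dm\subseteq\dg$ is the Lie algebra
of $\wt M^\vee$. Put $V_M=\R\Phi_M$, and write $\mu=\mu_M+\mu_Z$ according to
$V=V_M\oplus V_M^\perp$. The group $W_{M,[x]}$ equals $W_M\cap W_{[x]}$ and is a
parabolic subgroup of $W_{[x]}$.

\subsection{Results quoted from the literature}\label{SS:quoted}
We use freely the basic theory of nilpotent orbits in \cite{CM93}.

Let $W'\subseteq W''$ be reflection subgroups of $W$. For an irreducible
$W'$-module $\sigma$, let $b(\sigma)$ be the lowest degree in which it occurs in
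$\Sym(V_\C)$. If it occurs there once, we identify $\sigma$ with that copy. Its
$W''$-span $j_{W'}^{W''}\sigma$ is then irreducible and has the same property,
with the same $b$. We need the following facts on special representations
\cite{Lus79}, \cite[Chapters 11--13]{Car85}.

\begin{enumerate}
\item[(W1)] Each family contains exactly one special representation, and this
occurs once in its lowest degree. The sign character is special, and truncated
induction from a parabolic subgroup preserves special representations.
\item[(W2)] If $\sigma$ is a special representation of an irreducible Weyl group,
then so is $\varepsilon\otimes\sigma$, with three exceptions: one in type $E_7$
with $b(\sigma)=11$, and two in type $E_8$ with $b(\sigma)=11$ and $26$.
\end{enumerate}

We normalize $\Spr(\{0\})=\varepsilon$. Let $u$ lie in a nilpotent orbit
$\mathbb O\subset\fg$, and let $\cB_u$ be its Springer fibre. The following facts
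hold for every reductive Lie algebra, hence also for $\dg$ and $\dm$.

\begin{enumerate}
\item[(S1)] The ring homomorphism $c_u:\Sym(V_\C)\to H^*(\cB_u)$ given by Chern
classes is $W$-equivariant. The module $\Spr(\mathbb O)$ occurs once in its lowest
degree, which is $\dim\cB_u$, and $c_u$ is injective on this copy
\cite{HS77, BM81}.
\item[(S2)] For a nilpotent orbit $\mathbb O_M$ of a Levi subgroup $M$, one has
$\Spr(\Ind\mathbb O_M)=j_{W_M}^W\Spr(\mathbb O_M)$ \cite[Theorem 3.5]{LS79}.
\item[(S3)] If $H^*(\cB_u)$ contains the sign character of $W_M$, then $\mathbb O$
meets the nilradical of any parabolic subalgebra with Levi subgroup $M$
\cite{BM83}.
\end{enumerate}

Let $\cA$ be the algebra of finitely supported complex measures
$\theta=\sum_\mu\theta(\mu)\delta_\mu$ on $V$, with product
$\delta_\mu\delta_\nu=\delta_{\mu+\nu}$. Put
\[
\ch_a(\theta)=\frac1{a!}\sum_\mu\theta(\mu)\mu^a\in\Sym^a(V_\C).
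\]
Let $N_x\in\cA$ be the Weyl numerator of $L(x)$. Thus $N_x(\mu)$ is the
coefficient of the Verma module of highest weight $\mu-\rho$ in the character of
$L(x)$, and $N_x$ is supported on $W_{[x]}x$. Finally, let $\pi_x\in\Sym(V_\C)$ be
the product of the positive roots of $\Phi_x$. Its $W_{[x]}$-span is the
Macdonald representation
\[
E(x)=j_{W_x}^{W_{[x]}}\varepsilon.
\]

\begin{thm}[Joseph, Barbasch--Vogan]\label{T:JBV}
Let $x\in V$, and let $a$ be minimal with $\ch_a(N_x)\ne0$. The $W_{[x]}$-span
$\sigma_x$ of $\ch_a(N_x)$ is the special representation in the family of
$\varepsilon\otimes E(x)$. Moreover $b(\sigma_x)=a$ and
$\Spr(\AV(x))=j_{W_{[x]}}^W\sigma_x$.
\end{thm}

Here $\sigma_x$ is the Goldie rank representation of the maximal ideal. See
\cite[\S5]{Jos80}, \cite{Jos84}, \cite[Theorem 3.10]{Jos85},
\cite[Theorem 2.29]{BV83} and \cite[Corollary 5.30]{BV85}, and also the account
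in \cite[\S2]{MY25}.

\subsection{Macdonald representations as measures}
For a linear functional $\phi$ on $\Sym(V_\C)$, define a measure $\theta_\phi$
supported on $W_{[x]}x$ by
\[
\theta_\phi(wx)=\varepsilon(w)\,\phi(w\pi_x),\qquad w\in W_{[x]}.
\]
These measures form an irreducible $W_{[x]}$-module
\[
\cF(x)\simeq\varepsilon\otimes E(x).
\]
A $W_x$-skew polynomial is divisible by $\pi_x$, so the $W_x$-skew elements of
$E(x)$ form a line. By Frobenius reciprocity, $\cF(x)$ has \emph{multiplicity one}
in the space of measures on $W_{[x]}x$. Note also that $\cF(wx)=w\cF(x)$ for
$w\in W$, and that $\cF_M(x+z)=\delta_z\cF_M(x)$ for $z\in V_M^\perp$.

\begin{lemma}\label{L:res}
Let $x\in V$, let $M$ be a Levi subgroup, and put $H=W_{M,[x]}$. Let $P\in\C[H]$
be the central idempotent of the representation $\cF_M(x)$.
\begin{enumerate}
\item[(a)] Every $\theta_0\in\cF_M(x)$ is the restriction to $Hx$ of some
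$\theta\in\cF(x)$ with $P\theta=\theta$.
\item[(b)] The $W_{[x]}$-span of $\cF_M(x)$ contains $\cF(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
View $\Sym(V_\C)$ as polynomial functions on $V$. Write $\pi_x=\pi_x^M\pi'$ and
$k=\deg\pi'$. Choose $z\in V_M^\perp$ with $\pi'(z)\neq0$ and $v\in V$ with
$\pi_x^M(v)\ne0$. Let $\phi(p)$ be the coefficient of $t^k$ in $p(v+tz)$. Since
$H$ fixes $z$,
\[
\phi(w\pi_x)=\pi'(z)\cdot(w\pi_x^M)(v)\qquad(w\in H).
\]
So $\theta_\phi$ restricts to a nonzero element of $\cF_M(x)$. Restriction is
$H$-equivariant and $\cF_M(x)$ is irreducible, so every $\theta_0$ has a preimage
in $\cF(x)$. Applying $P$ to it gives (a). By (a), the orthogonal projection onto
$\cF(x)$ does not kill $\cF_M(x)$. This projection is $W_{[x]}$-equivariant, so
multiplicity one gives (b).
\end{proof}

For nilpotent $u\in\fg$, let $\cI_u$ be the kernel of the ring homomorphism
\[
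\textstyle\sum_a c_u\circ\ch_a:\cA\longrightarrow H^*(\cB_u).
\]
By (S1), it is a $W$-stable ideal. These ideals detect $\AV(x)$.

\begin{lemma}\label{L:support}
Suppose that $\cF(x)$ is a special representation of $W_{[x]}$, and put
$a=b(\sigma_x)$. Then:
\begin{enumerate}
\item[(a)] $\ch_a$ maps $\cF(x)$ isomorphically onto $\sigma_x$;
\item[(b)] $\cF(x)\not\subseteq\cI_u$ if $u\in\AV(x)$;
\item[(c)] $\cF(x)\subseteq\cI_u$ if $u\notin\wt{\AV(x)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem \ref{T:JBV} and (W1), $\sigma_x\simeq\cF(x)$. Some irreducible summand
of the $W_{[x]}$-span of $N_x$ is mapped onto $\sigma_x$ by $\ch_a$. By
multiplicity one this summand is $\cF(x)$, which proves (a). Since
$\sigma_x\subseteq\Spr(\AV(x))$, part (b) follows from (a) and (S1).

For (c), it now suffices to show that $N_x\in\cI_u$. Let $B\subset G_\C$ be the
Borel subgroup used to define $L(x)$, with Lie algebra $\mathfrak b$ and
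nilradical $\fn\simeq(\fg/\mathfrak b)^*$. Give $L(x)$ the filtration generated
by its highest weight vector. The associated graded module is the coordinate ring
of a $B$-stable closed subscheme $\mathcal V\subseteq\fn$, supported in
$\wt{\AV(x)}$. The formal character of $\C[\mathcal V]$ is $\delta_{-x}N_x$ times
that of $\C[\fn]$. Hence $\delta_{-x}N_x$ is the class of the structure sheaf of
$G_\C\times^B\mathcal V$ in
\[
K^{G_\C}(G_\C\times^B\fn)=\Z[X].
\]
This subscheme does not meet the fibre $\cB_u$ of $G_\C\times^B\fn\to\fg$, so the
class restricts to zero on $\cB_u$. Taking Chern characters gives
$\delta_{-x}N_x\in\cI_u$, and hence $N_x\in\cI_u$.
\end{proof}

\section{\texorpdfstring{Properties of $\dBV{G}$ for general $G$}
{Properties of the duality for general G}}

\subsection{Chains of weights}\label{SS:chain}
We call $(M,\lambda)$ a \emph{distinguished pair} if $\lambda\in V_M$ is half of
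a neutral element for a distinguished nilpotent orbit of $\dm$. Distinguished
orbits are even, so the roots of $\dm$ take integer values on $\lambda$. By the
Bala--Carter theorem, each $\lambda_\cO$ belongs to a distinguished pair.

For $x,y\in V$, write $x\prec y$ if
\begin{equation}\label{E:prec}
x=\lambda+s\nu,\qquad y=\lambda+\nu
\end{equation}
for a distinguished pair $(M,\lambda)$, a nonzero $\nu\in V_M^\perp$, and
$0\lest s<1$. This implies $|x|<|y|$. Let $\dg^x_t$ be the $t$-eigenspace of
$\operatorname{ad}x$, and define $\dg^x_{\gest t}$ and $\dg^x_{>t}$ accordingly.

\begin{lemma}\label{L:chain}
If $\cO\in\cN(\wt G^\vee)$ meets $\dg^x_{\gest1}$, then there is a chain
$x_k\prec\dots\prec x_0=x$ with $k\gest0$ and $x_k\in W\lambda_\cO$. In particular
$|x|\gest|\lambda_\cO|$, with equality only if $x\in W\lambda_\cO$.
\end{lemma}

\begin{proof}
Let $e\in\cO\cap\dg^x_{\gest1}$, and let $e_1$ be its component in $\dg_1^x$.
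Complete $e_1$ to an $\mathfrak{sl}_2$-triple, possibly zero, with
$h_1\in\dg_0^x$ and $f_1\in\dg^x_{-1}$. Put $\lambda=h_1/2$ and $\nu=x-\lambda$.
Then $\nu$ is semisimple and centralizes the triple. Choose a Cartan subalgebra
$\mathfrak s\ni\nu$ of the centralizer of the triple. The element $e_1$ is
distinguished in the centralizer $\dm$ of $\mathfrak s$. After conjugating by the
centralizer of $x$, we may assume $\mathfrak s+\C h_1\subseteq V_\C$. Then
$(M,\lambda)$ is a distinguished pair and $\nu\in V_M^\perp$.

The decomposition $\dg=[\dg,e_1]\oplus\ker(\operatorname{ad}f_1)$ respects the
grading by $x$. Conjugating $e$ by $\exp(\dg^x_{>0})$, one degree at a time, we
may therefore assume that
\[
e=e_1+v,\qquad v\in\ker(\operatorname{ad}f_1)\cap\dg^x_{>1}.
\]
If $v=0$, then $\lambda\in W\lambda_\cO$, and $\lambda=x$ or $\lambda\prec x$, so
we are done.

Suppose that $v\neq0$, and decompose $v$ into joint eigenvectors of $\lambda$ and
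$\nu$. Each pair of eigenvalues $(p,q)$ satisfies $p\lest0$ and $p+q>1$. Let
$s\in(0,1)$ be the largest number such that $p+sq=1$ for one of these pairs, and
put $x_1=\lambda+s\nu$. Then $x_1\prec x$ and $e\in\dg^{x_1}_{\gest1}$. The
component of $e$ in $\dg_1^{x_1}$ is a point of the Slodowy slice
$e_1+\ker(\operatorname{ad}f_1)$ different from $e_1$. Its orbit therefore has
larger dimension than that of $e_1$. Repeat the construction with $x_1$ in place
of $x$. Since the dimension increases each time, the process stops.
\end{proof}

\subsection{A norm estimate}
Let $(M,\lambda)$ be a distinguished pair. The group $H$ and the idempotent $P$ of
Lemma \ref{L:res} are the same for all $x\in\lambda+V_M^\perp$.

\begin{lemma}\label{L:norm}
Let $x=\lambda+z$ with $z\in V_M^\perp$. Let $\theta$ be a measure supported on
$\{\mu\in x+R:|\mu|\lest|x|\}$, with $P\theta=\theta$. If $\theta(\mu)\neq0$ and
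$\mu\notin Hx$, then
\[
|\mu_Z|\lest|z|\qquad\text{and}\qquad\mu_Z\ne z.
\]
In particular, if $z=0$, then $\theta$ is supported on $H\lambda$.
\end{lemma}

\begin{proof}
Suppose that $\theta(\mu)\ne0$. Since $\mu\in x+R$, we have
$W_{M,\mu}\subseteq H$. Evaluation at $\mu$ is a nonzero $W_{M,\mu}$-invariant
functional on some copy of $\varepsilon\otimes E_M(\lambda)$. Hence
$E_M(\lambda)$ contains the sign character of $W_{M,\mu}$.

Let $\cO_M\subset\dm$ be the orbit which defines $\lambda$. It is even, so it is
induced from the zero orbit of $\dm_0^\lambda$. By (S2), $\Spr(\cO_M)$ is the
$W_M$-span of $\pi_\lambda^M$, and thus contains $E_M(\lambda)$. By (S3), $\cO_M$
meets $\dm^\mu_{>0}$.

The roots of $\dm$ are integral on $\lambda$ and on $R$, and vanish on
$V_M^\perp$. Therefore $\dm^\mu_{>0}=\dm^{\mu_M}_{\gest1}$. Lemma \ref{L:chain},
applied to $M$, gives $|\mu_M|\gest|\lambda|$, with equality only if
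$\mu_M\in W_M\lambda$. As $|\mu|\lest|x|$, it follows that $|\mu_Z|\lest|z|$. If
$\mu_Z=z$, then equality holds, and $\mu\in W_Mx\cap(x+R)=Hx$.
\end{proof}

\subsection{Compatibility with induction}

\begin{lemma}\label{L:special}
If $(M,\lambda)$ is a distinguished pair, then $\cF_M(\lambda)$ is special.
\end{lemma}

\begin{proof}
We may assume that $\Phi_M$ is irreducible. By (W1), $E_M(\lambda)$ is special.
Suppose that its sign twist is not. By (W2), $\Phi_M$ has type $E_7$ or $E_8$, the
integral root system has type $E_7$, $E_7+A_1$ or $E_8$, and
$\deg\pi_\lambda^M\in\{11,12,26\}$. On the other hand,
$\deg\pi_\lambda^M=\frac12(|\Phi_M|-\dim\cO_M)$. On distinguished orbits this
takes the values $0,1,2,3,5,7$ in $E_7$ and $0,1,\dots,8,10,16$ in $E_8$; see
\cite[\S8.4]{CM93}. This is a contradiction.
\end{proof}

\begin{prop}\label{P:ind}
Let $(M,\lambda)$ be a distinguished pair. Then
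$\cF_M(\lambda)\subseteq\cF(\lambda)$, the representation $\cF(\lambda)$ is
special, and $\AV(\lambda)=\Ind_{\mathbf M}^{\mathbf G}\AV_M(\lambda)$.
\end{prop}

\begin{proof}
Extend $\theta_0\in\cF_M(\lambda)$ to $\theta\in\cF(\lambda)$ as in Lemma
\ref{L:res}(a). By Lemma \ref{L:norm}, $\theta$ is supported on $H\lambda$, so
$\theta=\theta_0$. This proves the inclusion. Being irreducible, $\cF(\lambda)$ is
the $W_{[\lambda]}$-span of $\cF_M(\lambda)$.

Put $a=b(\sigma_\lambda^M)$. By Lemmas \ref{L:special} and \ref{L:support}(a),
$\ch_a$ maps $\cF_M(\lambda)$ onto $\sigma_\lambda^M$. Hence it maps
$\cF(\lambda)$ isomorphically onto $j_H^{W_{[\lambda]}}\sigma_\lambda^M$. This
representation is special by (W1), so it is $\sigma_\lambda$. Theorem \ref{T:JBV}
now gives
\[
\Spr(\AV(\lambda))=j_H^W\sigma_\lambda^M=j_{W_M}^W\Spr(\AV_M(\lambda)),
\]
and (S2) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(ii) and of \eqref{E:formula}]
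An orbit $\cO\in\cN(\wt M^\vee)$ is the saturation of a distinguished orbit
attached to a Levi subgroup $L\subseteq M$. Apply Proposition \ref{P:ind} to
$L\subseteq G$ and to $L\subseteq M$. Transitivity of induction then gives (ii).
The proposition also shows that $\cF(\lambda_\cO)$ is special for every
$\cO\in\cN(\wt G^\vee)$. So \eqref{E:formula} follows from Theorem \ref{T:JBV}.
\end{proof}

\subsection{Order reversing}
Let $\cA_{<x}$ be the space of measures supported on
$\{\mu\in x+R:|\mu|<|x|\}$. It is stable under $W_{[x]}$.

\begin{lemma}\label{L:move}
Let $\cI\subseteq\cA$ be a $W$-stable ideal, and let $x\prec y$. If
$\cF(x)\subseteq\cI+\cA_{<x}$, then $\cF(y)\subseteq\cI+\cA_{<y}$.
\end{lemma}

\begin{proof}
Keep the notation of \eqref{E:prec}. Let $\theta_0\in\cF_M(x)$, and extend it to
$\theta_1\in\cF(x)$ by Lemma \ref{L:res}(a). Choose $\theta_2\in\cA_{<x}$ with
$\theta_1+\theta_2\in\cI$, and put
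\[
\theta=P(\theta_1+\theta_2)=\theta_1+P\theta_2\in\cI.
\]
Then $\theta$ agrees with $\theta_0$ on $Hx$, and Lemma \ref{L:norm} applies to it
with $z=s\nu$.

Let $\mu\notin Hx$ be a point of the support of $\theta$. Then
$|\mu_Z|\lest s|\nu|$ and $\mu_Z\neq s\nu$. By the Cauchy--Schwarz inequality,
$\langle\mu,\nu\rangle<s|\nu|^2=\langle x,\nu\rangle$. Together with
$|\mu|\lest|x|$, this gives
\[
|\mu+(1-s)\nu|<|x+(1-s)\nu|=|y|.
\]
Thus $\delta_{y-x}\theta_0$ differs from $\delta_{y-x}\theta\in\cI$ by an element
of $\cA_{<y}$. We have shown that
$\cF_M(y)=\delta_{y-x}\cF_M(x)$ lies in $\cI+\cA_{<y}$. The latter space is
$W_{[y]}$-stable, so it contains $\cF(y)$ by Lemma \ref{L:res}(b).
\end{proof}

\begin{prop}\label{P:ideal}
If $\cO'\lest\cO$, then every $W$-stable ideal $\cI\subseteq\cA$ which contains
$\cF(\lambda_{\cO'})$ also contains $\cF(\lambda_\cO)$.
\end{prop}

\begin{proof}
Put $\lambda=\lambda_\cO$. The closure of $\cO$ is
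$\wt G^\vee\cdot\dg^\lambda_{\gest1}$, so $\cO'$ meets $\dg^\lambda_{\gest1}$.
Lemma \ref{L:chain} gives a chain from a point of $W\lambda_{\cO'}$ up to
$\lambda$. Applying Lemma \ref{L:move} along it, we get
$\cF(\lambda)\subseteq\cI+\cA_{<\lambda}$.

Choose $M$ so that $(M,\lambda)$ is a distinguished pair. We have
$\cF_M(\lambda)\subseteq\cF(\lambda)$ by Proposition \ref{P:ind}, and
$P\cA_{<\lambda}=0$ by Lemma \ref{L:norm}. Applying $P$ gives
$\cF_M(\lambda)\subseteq\cI$. By Lemma \ref{L:res}(b),
$\cF(\lambda)\subseteq\cI$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(i)]
Both $\cF(\lambda_\cO)$ and $\cF(\lambda_{\cO'})$ are special, by Proposition
\ref{P:ind}. Let $u\in\AV(\lambda_\cO)$. By Lemma \ref{L:support}(b), $\cI_u$ does
not contain $\cF(\lambda_\cO)$. By Proposition \ref{P:ideal}, it does not contain
$\cF(\lambda_{\cO'})$. By Lemma \ref{L:support}(c), $u$ lies in the closure of
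$\AV(\lambda_{\cO'})$.
\end{proof}

\section{\texorpdfstring{Explicating $\dBV{G}$ for classical $G$}
{Explicating the duality for classical G}}

\subsection{\texorpdfstring{Covers of type $A,B,C,D$}{Covers of classical type}}
We take the covers of \cite[\S3.1]{GLLS25}. In type $A$ we assume $n_\alpha=n$ and
put $m=n$. For $G=\mathrm{SO}_{2r+1}$, $\mathrm{Sp}_{2r}$ or $\mathrm{SO}_{2r}$,
we take $Q(y)=\sum y_i^2$ on $Y=\Z^r$ and put $m=n/\gcd(n,2)$. In each case the
roots of $\dg$ are $m$ times the standard roots of the type shown in the table
below.

For a partition $\fr$, let $S_k(\fr)$ be the sum of its $k$ largest parts.
Partitions are added part by part. We obtain $\fr^+$ by adding $1$ to the largest
part, and $\fr^-$ by subtracting $1$ from the smallest nonzero part. We write
$\fr^*$ for the transpose and $\fr_B,\fr_C,\fr_D$ for the collapses.

Let $\cO\in\cN(\wt G^\vee)$ have partition $\fp=(p_i)$. Write $p_i=a_im+b_i$ with
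$0\lest b_i<m$, and put $\fq=\sum_i(m^{a_i},b_i)$. Equivalently,
\begin{equation}\label{E:q}
S_k(\fq)=\sum_i\min(p_i,km)\qquad(k\gest1).
\end{equation}

\begin{thm}\label{T:classical}
The partition of $\dBV{G}(\cO)$ is as follows.
\[
\begin{array}{l|l|c|l}
G&\text{condition}&\text{type of }\dg&\dBV{G}(\cO)\\ \hline
\text{type }A&&A&\fq\\
\mathrm{SO}_{2r+1}&m\text{ odd}&C&(\fq^+)_B\\
\mathrm{SO}_{2r+1}&m\text{ even}&B&\fq_B\\
\mathrm{Sp}_{2r}&n\text{ odd}&B&(\fq^-)_C\\
\mathrm{Sp}_{2r}&n\equiv2\bmod4&C&(\fq^{+-})_C\\
\mathrm{Sp}_{2r}&n\equiv0\bmod4&C&\fq_C\\
\mathrm{SO}_{2r}&&D&\fq_D
\end{array}
\]
In type $D$, if $\dBV{G}(\cO)$ is very even, then so is $\cO$. Their labels in
$\{\mathrm I,\mathrm{II}\}$ then agree if and only if $r/2$ is even.
\end{thm}

The last assertion is unchanged if the two labels are interchanged on both sides.
It therefore holds in Lusztig's convention as well as in that of \cite{CM93}.

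\subsection{Bipartitions and partial sums}
Let $\mathsf S_a\subseteq\mathsf D_a\subset\mathsf B_a$ be the classical Weyl
groups acting on $\R^a$. Representations of $\mathsf S_a$ and $\mathsf B_a$ are
indexed by partitions and bipartitions, with $(a)$ and $(a;\emptyset)$ trivial.
We use the following standard rules; see \cite[\S11.4]{Car85} and \cite{Lus09}.

\begin{enumerate}
\item[(R1)] Truncated induction from $\mathsf S_a\times\mathsf S_b$ to
$\mathsf S_{a+b}$ adds partitions. From $\mathsf B_a\times\mathsf B_b$ to
$\mathsf B_{a+b}$ it adds bipartitions.
\item[(R2)] $j_{\mathsf S_a}^{\mathsf B_a}(r_1,r_2,\dots)
=(r_1,r_3,\dots;r_2,r_4,\dots)$.
\item[(R3)] $\varepsilon\otimes(\xi;\eta)=(\eta^*;\xi^*)$. The representations
$(\xi;\eta)$ and $(\eta;\xi)$ have the same restriction to $\mathsf D_a$. If
$\xi\supseteq\eta$, each irreducible constituent of this restriction has truncated
induction $(\xi;\eta)$.
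\end{enumerate}

We record $(\xi;\eta)$ by the interleaved sequence
$\xi_1,\eta_1,\xi_2,\eta_2,\dots$, and write $Z_k$ for the sum of its first $k$
terms. The numbers $Z_k$ add under (R1), and in (R2) they are the partial sums of
the partition.

Put $\kappa=-1,0,1$ in types $B,C,D$ respectively. In this notation the Springer
correspondence \cite[\S13.3]{Car85} reads as follows (compare \cite[\S2]{AHS11}).
For the orbit with partition $\fr=(r_i)$, form the numbers
$(r_i-(-1)^i\kappa)/2$, and round those which are not integers alternately down
and up. The result is the interleaved sequence of its Springer representation.
In type $D$ one restricts to $\mathsf D_r$, and the two constituents of a
reducible restriction belong to the two very even orbits. In terms of partial
sums, the rule is
\begin{equation}\label{E:Z}
Z_k(\fr)=
\begin{cases}
\floor{(S_k(\fr)+\kappa)/2}&\text{if $k$ is odd},\\
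\floor{S_k(\fr)/2}&\text{if $k$ is even}.
\end{cases}
\end{equation}
We use \eqref{E:Z} to define $Z_k(\fr)$ for every partition $\fr$ of the
appropriate size. The next lemma removes all collapses from the computation.

\begin{lemma}\label{L:collapse}
In each of the types $B,C,D$, a partition and its collapse have the same numbers
$Z_k$.
\end{lemma}

\begin{proof}
Call a part bad if it is odd in type $C$, or even in types $B$ and $D$. The
collapse is obtained by repeating the following step \cite[Lemma 6.3.3]{CM93}.
Take the largest bad part $t$ of odd multiplicity. Lower its last occurrence, in
position $i$, by one. Raise by one the first later part smaller than $t-1$, in
position $i'$. This lowers $S_k$ by one for $i\lest k<i'$ and changes no other
$S_k$. For such $k$, an odd number of the first $k$ parts were bad, so the
numerator in \eqref{E:Z} was odd. Hence $Z_k$ does not change.
\end{proof}

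\subsection{\texorpdfstring{Proof of Theorem \ref{T:classical}}
{Proof of the partition formulas}}
Put $\lambda=\lambda_\cO$. Let $\Lambda$ be the multiset union of the strings
\[
\Lambda_i=\Big\{\frac{p_i-1}{2m},\frac{p_i-3}{2m},\dots,\frac{1-p_i}{2m}\Big\}.
\]
In type $A$ it consists of the coordinates of $\lambda$. In the other types it
consists of the coordinates and their negatives, with an extra $0$ if $\dg$ has
type $B$.

For a class $c\in\R/\Z$, let $\fq(c)$ be the partition formed by the
multiplicities in $\Lambda$ of the elements of $c$. For fixed $c$, the sets
$\Lambda_i\cap c$ are nested. Hence
$S_k(\fq(c))=\sum_i\min(k,|\Lambda_i\cap c|)$. Each string is spread over $m$
classes as evenly as possible, so summing over $c$ and using \eqref{E:q} gives
\begin{equation}\label{E:sum}
\fq=\sum_c\fq(c).
\end{equation}

\smallskip\noindent\emph{Type $A$.}
The group $W_{[\lambda]}$ has one symmetric factor for each class $c$. On this
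factor, $\varepsilon\otimes E(\lambda)$ is the representation $\fq(c)$. The claim
follows from \eqref{E:formula}, (R1) and \eqref{E:sum}.

\smallskip\noindent\emph{Types $B,C,D$.}
We compute the numbers $Z_k$ of
$j_{W_{[\lambda]}}^{\mathsf B_r}(\varepsilon\otimes E(\lambda))$. They are not
affected by sign changes of the coordinates of $\lambda$, and by (R1) they are
sums of contributions from the factors of $W_{[\lambda]}$. Each pair $\{c,-c\}$
with $c\ne-c$ gives a symmetric factor. By (R2), it contributes
$S_k(\fq(c))=S_k(\fq(-c))$.

The classes $c=0$ and $c=\frac12$ give factors of types $(\mathsf B,\mathsf B)$,
$(\mathsf B,\mathsf D)$ or $(\mathsf D,\mathsf D)$, according as $G$ has type $B$,
$C$ or $D$. Fix one of these two classes, and let $t_1\gest t_2\gest\cdots$ be the
multiplicities of its positive elements. Then $\fq(c)$ is
$(t_1,t_1,t_2,t_2,\dots)$, preceded for $c=0$ by the multiplicity $t_0\gest t_1$
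of $0$. Put $s=\floor{t_0/2}$ for $c=0$, and $s=0$ for $c=\frac12$. By (R1)--(R3),
the Macdonald representation of this factor has the bipartition
\[
\sum_{i\gest1}\big(1^{\ceil{t_i/2}};1^{\floor{t_i/2}}\big)+
\begin{cases}
(\emptyset;1^s)&\text{for a factor of type }\mathsf B,\\
(1^s;\emptyset)&\text{for a factor of type }\mathsf D.
\end{cases}
\]
Note that $t_0$ is odd exactly when $\dg$ has type $B$. If $\dg$ has type $C$, the
odd parts of $\fp$ occur in pairs. In that case all parts of $\fq(0)$ are even,
and so are those of $\fq(\frac12)$ when $m$ is even. Twisting by $\varepsilon$
with (R3), we obtain the following contributions.
\[
\begin{array}{c|c|l|l}
c&\text{factor}&\text{interleaved sequence}&Z_k\\ \hline
0&\mathsf B&s,\ceil{t_1/2},\floor{t_1/2},\ceil{t_2/2},\dots&
\floor{S_k(\fq(c))/2}\\
0&\mathsf D&s,\floor{t_1/2},\ceil{t_1/2},\floor{t_2/2},\dots&
\floor{S_k(\fq(c))/2}\\
1/2&\mathsf B&\floor{t_1/2},\ceil{t_1/2},\floor{t_2/2},\dots&
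\floor{S_k(\fq(c))/2}\\
1/2&\mathsf D&\ceil{t_1/2},\floor{t_1/2},\ceil{t_2/2},\dots&
\ceil{S_k(\fq(c))/2}
\end{array}
\]
For even $k$, the number $S_k(\fq(\frac12))$ is even. For odd $k$, we have
$S_k(\fq(0))\equiv t_0\bmod2$. So for each $k$, one of the two roundings is known
in advance. Put $S=S_k(\fq)$. Adding all contributions and using \eqref{E:sum}, we
find:
\[
\begin{array}{c|c|l|l}
\text{type of }G&\text{type of }\dg&Z_k,\ k\text{ odd}&Z_k,\ k\text{ even}\\ \hline
B&C&\floor{S/2}&S/2\\
B&B&\floor{(S-1)/2}&\floor{S/2}\\
C&B&\floor{S/2}&\floor{S/2}\\
C&C&\ceil{S/2}&S/2\\
D&D&\ceil{S/2}&\floor{S/2}
\end{array}
\]
These five rows are the numbers \eqref{E:Z} for $\fq^+$, $\fq$, $\fq^-$,
$\fq^{+-}$ and $\fq$ respectively, because
\[
S_k(\fq^+)=S+1,\qquad S_k(\fq^-)=\min(S,2r),\qquad S_k(\fq^{+-})=\min(S+1,2r).
\]
If $4\mid n$ in the fourth row, then $S$ is always even, and $\fq^{+-}$ may be
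replaced by $\fq$. The partitions in Theorem \ref{T:classical} now follow from
\eqref{E:formula} and Lemma \ref{L:collapse}.

\smallskip\noindent\emph{Very even orbits.}
If $\cO$ is not very even, it is stable under $\mathrm O_{2r}$, and hence so is
$\dBV{G}(\cO)$. Suppose then that both orbits are very even. For a very even
element $y$, let $U_y\subset\C^{2r}$ be the sum of the positive eigenspaces of a
neutral element. This is a Lagrangian, and its family determines the label of $y$.

Choose $y\in\cO$ in a Siegel Levi subalgebra $\mathfrak{gl}(U)$. Then $U\cap U_y$
has codimension $r/2$ in $U$. So $U_y$ lies in the family of $U$ if and only if
$r/2$ is even.

By Theorem \ref{T:main}(ii), $\dBV{G}(\cO)$ is induced from an orbit $\fr$ of the
corresponding Siegel Levi subgroup of $G$. Its partition is therefore $(2\fr)_D$
\cite[Theorem 7.3.3]{CM93}. A nontrivial collapse produces an odd part, so this
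partition is $2\fr$. Any element $y'$ with partition $2\fr$ preserves $U_{y'}$ and
acts on it with partition $\fr$. Thus $y'$ lies in the closure of the orbit
induced from $\fr$ through the stabilizer of $U_{y'}$. Having the same partition,
it lies in that orbit. Hence, for $y'\in\dBV{G}(\cO)$, the Lagrangian $U_{y'}$ is
in the family corresponding to $U$. This gives the rule for the labels. \qed

\section{\texorpdfstring{Explicating $\dBV{G}$ for exceptional $G$}
{Explicating the duality for exceptional G}}\label{S:exc}

Parts (i) and (ii) of Theorem \ref{T:main} and formula \eqref{E:formula} have
already been proved for these groups. To evaluate \eqref{E:formula}, extend the
weighted Dynkin diagram of $\cO$ additively to all roots of $\dg$. Then
$\alpha\in\Phi_\lambda$ if and only if the weight of $n_\alpha\alpha^\vee$ is $0$,
and $\alpha\in\Phi_{[\lambda]}$ if and only if this weight is divisible by
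$2n_\alpha$. The rest is a calculation with characters of Weyl groups. By (S1),
\[
\dim\dBV{G}(\cO)=|\Phi|-2\,b(\varepsilon\otimes E(\lambda)),
\]
which often determines the orbit. By Theorem \ref{T:main}(ii), it is enough to
treat distinguished orbits.

\begin{eg}
Let $G=E_8$, $n_\alpha=3$ and $\cO=E_8(a_7)$. Then $\Phi_\lambda$ has type
$A_4+A_3$ and $\Phi_{[\lambda]}$ has type $A_8$. So
$\varepsilon\otimes E(\lambda)$ is the representation $(5,4)$ of $\mathsf S_9$,
for which $b=4$. The only orbit of dimension $240-8=232$ is $E_8(a_4)$, and this
is the value listed in \cite[Appendix A]{GLLS25}.
\end{eg}

\begin{thebibliography}{BGWX25}

\bibitem[AHS11]{AHS11} P. Achar, A. Henderson and E. Sommers, \emph{Pieces of
nilpotent cones for classical groups}, Represent. Theory \textbf{15} (2011),
584--616.

\bibitem[BGWX25]{BGWX25} Z. Bai, F. Gao, Y. Wang and X. Xie,
\emph{Gelfand--Kirillov dimensions and annihilator varieties of highest weight
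modules of exceptional Lie algebras}, preprint, 2025.

\bibitem[BJL26]{BJL26} Z. Bai, J. Jiang and Y. Luan, \emph{A new proof for the
partition algorithm of the annihilator varieties of highest weight modules},
arXiv:2606.11790.

\bibitem[BMW25]{BMW25} Z. Bai, J.-J. Ma and Y. Wang, \emph{On the annihilator
variety of a highest weight module for classical Lie algebras}, J. London Math.
Soc. (2025).

\bibitem[BMSZ23]{BMSZ23} D. Barbasch, J.-J. Ma, B. Sun and C.-B. Zhu, \emph{On the
notion of metaplectic Barbasch--Vogan duality}, Int. Math. Res. Not. (2023);
arXiv:2010.16089.

\bibitem[BV83]{BV83} D. Barbasch and D. Vogan, \emph{Primitive ideals and orbital
integrals in complex exceptional groups}, J. Algebra \textbf{80} (1983), 350--382.

\bibitem[BV85]{BV85} D. Barbasch and D. Vogan, \emph{Unipotent representations of
complex semisimple groups}, Ann. of Math. \textbf{121} (1985), 41--110.

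\bibitem[BBM89]{BBM89} W. Borho, J.-L. Brylinski and R. MacPherson,
\emph{Nilpotent orbits, primitive ideals, and characteristic classes}, Progr.
Math. \textbf{78}, Birkh\"auser, 1989.

\bibitem[BM81]{BM81} W. Borho and R. MacPherson, \emph{Repr\'esentations des
groupes de Weyl et homologie d'intersection pour les vari\'et\'es nilpotentes},
C. R. Acad. Sci. Paris \textbf{292} (1981), 707--710.

\bibitem[BM83]{BM83} W. Borho and R. MacPherson, \emph{Partial resolutions of
nilpotent varieties}, Ast\'erisque \textbf{101--102} (1983), 23--74.

\bibitem[Car85]{Car85} R. Carter, \emph{Finite groups of Lie type: conjugacy
classes and complex characters}, Wiley, 1985.

\bibitem[CM93]{CM93} D. Collingwood and W. McGovern, \emph{Nilpotent orbits in
semisimple Lie algebras}, Van Nostrand Reinhold, 1993.

\bibitem[GLLS25]{GLLS25} F. Gao, B. Liu, C.-H. Lo and F. Shahidi, \emph{Covering
Barbasch--Vogan duality and wavefront sets of genuine representations},
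arXiv:2511.14750.

\bibitem[GW26]{GW26} F. Gao and R. Wang, \emph{Geometric wavefront sets of genuine
Iwahori-spherical representations}, arXiv:2601.15670.

\bibitem[GWZ26]{GWZ26} F. Gao, R. Wang and J. Zou, \emph{Wavefront sets for
genuine representations of $\mathrm{GL}$-covers of Kazhdan--Patterson or Savin
types}, arXiv:2604.01585.

\bibitem[HS77]{HS77} R. Hotta and T. A. Springer, \emph{A specialization theorem
for certain Weyl group representations and an application to the Green
polynomials of unitary groups}, Invent. Math. \textbf{41} (1977), 113--127.

\bibitem[Jos80]{Jos80} A. Joseph, \emph{Goldie rank in the enveloping algebra of a
semisimple Lie algebra, II}, J. Algebra \textbf{65} (1980), 284--306.

\bibitem[Jos84]{Jos84} A. Joseph, \emph{On the variety of a highest weight
module}, J. Algebra \textbf{88} (1984), 238--278.

\bibitem[Jos85]{Jos85} A. Joseph, \emph{On the associated variety of a primitive
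ideal}, J. Algebra \textbf{93} (1985), 509--523.

\bibitem[KL87]{KL87} D. Kazhdan and G. Lusztig, \emph{Proof of the
Deligne--Langlands conjecture for Hecke algebras}, Invent. Math. \textbf{87}
(1987), 153--215.

\bibitem[Lus79]{Lus79} G. Lusztig, \emph{A class of irreducible representations of
a Weyl group}, Indag. Math. \textbf{41} (1979), 323--335.

\bibitem[Lus09]{Lus09} G. Lusztig, \emph{Unipotent classes and special Weyl group
representations}, J. Algebra \textbf{321} (2009), 3418--3449.

\bibitem[LS79]{LS79} G. Lusztig and N. Spaltenstein, \emph{Induced unipotent
classes}, J. London Math. Soc. \textbf{19} (1979), 41--52.

\bibitem[LX88]{LX88} G. Lusztig and N. Xi, \emph{Canonical left cells in affine
Weyl groups}, Adv. Math. \textbf{72} (1988), 284--288.

\bibitem[MY25]{MY25} J.-J. Ma and S. Yu, \emph{Weak unipotence and Langlands
duality}, arXiv:2510.13523.

\bibitem[McG94]{McG94} W. McGovern, \emph{Completely prime maximal ideals and
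quantization}, Mem. Amer. Math. Soc. \textbf{108} (1994), no. 519.

\bibitem[SYZ26]{SYZ26} P. Shan, W. Yan and Q. Zhao, \emph{Associated varieties of
simple affine vertex algebras at rational levels}, arXiv:2606.08990.

\bibitem[Vog84]{Vog84} D. Vogan, \emph{Unitarizability of certain series of
representations}, Ann. of Math. \textbf{120} (1984), 141--187.

\bibitem[Vog00]{Vog00} D. Vogan, \emph{The method of coadjoint orbits for real
reductive groups}, IAS/Park City Math. Ser. \textbf{8}, Amer. Math. Soc., 2000,
179--238.

\bibitem[Wei18]{Wei18} M. Weissman, \emph{L-groups and parameters for covering
groups}, Ast\'erisque \textbf{398} (2018), 33--186.

\end{thebibliography}
\end{document}
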